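\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{CTh}[Th]{Concentration Theorem}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Th]{Remark}
\newcommand{\RRR}{\mathbb{R}^3}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ZT}{\mathcal{Z}}
\newcommand{\eps}{\epsilon}

\title{Locating the fragments in the Thomas-Fermi-Dirac-von Weizs\"acker model without decay estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a long-range attraction is switched off, minimizers of the Thomas-Fermi-Dirac-von Weizs\"acker (TFDW) energy may break into fragments. Aguirre Salazar, Alama, and Bronsard showed that the rescaled positions of the fragments approach a minimizer of a point-charge energy. We give a short proof by energy comparison alone, with no Euler-Lagrange equation, elliptic regularity, or exponential decay. It removes their hypothesis on the sign of the Lagrange multiplier and also applies to approximate minimizers.
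\end{abstract}

\section{Introduction}

The subject of this note is the minimization problem
\[
I_V(M):=\inf\{\E_V(u): u\in H^1(\RRR),\ \|u\|^2=M\},
\]
where $\|\cdot\|$ is the $L^2$ norm and
\[
\E_V(u):=\int_{\RRR}\Big(|\nabla u|^2+c_1|u|^{\frac{10}3}-c_2|u|^{\frac83}-Vu^2\Big)dx
+\frac12\iint\frac{u^2(x)u^2(y)}{|x-y|}\,dx\,dy .
\]
Here $c_1,c_2>0$, and the background potential satisfies
\begin{equation}\label{condV}
V\ge0,\qquad V\in L^{3/2}(\RRR)+L^\infty(\RRR),\qquad \lim_{|x|\to\infty}V(x)=0.
\end{equation}
Nuclei of charges $\alpha_k>0$ at points $r_k\in\RRR$ give the potential and total charge
\[
V_{TF}(x)=\sum_{k=1}^K\frac{\alpha_k}{|x-r_k|},\qquad \ZT=\sum_{k=1}^K\alpha_k .
\]

The infimum $I_{V_{TF}}(M)$ is attained for $M\le\ZT$ (Lions \cite{Lions}) and slightly beyond (Le Bris \cite{LeBris}). For an atom it is not attained once $M-\ZT$ is large (Frank, Nam, and Van Den Bosch \cite{FNV}). In contrast, Alama, Bronsard, Choksi, and Topaloglu \cite{ABCT1} obtained minimizers of every mass for long-range potentials such as
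\begin{equation}\label{Vn}
V_n(x)=V_{TF}(x)+\frac{Z_n}{|x|^\nu},\qquad 0<\nu<1,\quad 0<Z_n\to0 .
\end{equation}
Part of the mass of these minimizers may escape as $n\to\infty$. The main theorem of Aguirre Salazar, Alama, and Bronsard \cite[Theorem I.4]{AAB} says where it goes.

Throughout, we fix $M>0$ and a potential $V_*$ satisfying \eqref{condV}. We define the \emph{excess} of $u$ by
\[
e_V(u):=\E_V(u)-I_V(\|u\|^2)\ge0,
\]
and consider sequences $u_n\in H^1(\RRR)$ and potentials $V_n$ with
\begin{equation}\label{almost}
\|u_n\|^2=M,\qquad 0\le V_n\le V_*,\qquad e_{V_n}(u_n)\to0 .
\end{equation}
This covers minimizing sequences for a fixed potential. It also covers minimizers for \eqref{Vn}, with $V_*=V_{TF}+(\sup_nZ_n)|x|^{-\nu}$. The fragments are defined by the following statement, which corresponds to the $L^2$ part of \cite[Theorem I.1]{AAB} and goes back to \cite{Lions}. A short proof is given in the Appendix.

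\begin{CTh}\label{ThSplit}
Assume \eqref{almost}. Along a subsequence, there are $N\ge0$, points $x_n^0=0,x_n^1,\dots,x_n^N$, and functions $u^0,\dots,u^N\in H^1(\RRR)$ with masses $m^i:=\|u^i\|^2$, such that
\begin{equation}\label{split}
\Big\|u_n-\sum_{i=0}^Nu^i(\cdot-x_n^i)\Big\|\to0,\qquad |x_n^i-x_n^j|\to\infty\ \ (i\ne j),\qquad m^i>0\ \ (i\ge1).
\end{equation}
\end{CTh}

The next two theorems hold for any decomposition satisfying \eqref{split}, in particular for the one in \cite{AAB}. The first says that a molecule which loses mass is left negatively charged.

\begin{Th}\label{ThCharge}
Assume \eqref{almost} with $V_n\ge V_{TF}$. If \eqref{split} holds with $N\ge1$, then $m^0>\ZT$.
\end{Th}

The bound $m^0\ge\ZT$ is \cite[Theorem I.2]{AAB}. The strict inequality was conjectured there, and was recently proved for $V_{TF}$ by Deng, Hu, and Luo \cite[Lemma 7.1]{DHL}. They translate the bound component, and they use that all components share a Lagrange multiplier which is negative at neutrality. We give a different argument that needs neither fact.

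To state the main theorem, let $\Sigma_N$ be the set of $N$-tuples $w=(w^1,\dots,w^N)$ of distinct points of $\RRR\setminus\{0\}$, and put
\[
F(w):=\sum_{1\le i<j\le N}\frac{m^im^j}{|w^i-w^j|}+(m^0-\ZT)\sum_{i=1}^N\frac{m^i}{|w^i|}-\sum_{i=1}^N\frac{m^i}{|w^i|^\nu}.
\]

\begin{Th}\label{ThLocation}
Let $V_n$ be given by \eqref{Vn}. Let $u_n$ minimize $I_{V_n}(M)$ or, more generally, let $\|u_n\|^2=M$ and $e_{V_n}(u_n)=o\big(Z_n^{1/(1-\nu)}\big)$. Suppose that \eqref{split} holds with $N\ge1$. Then $m^0>\ZT$ and, along a subsequence,
\[
Z_n^{\frac1{1-\nu}}x_n^i\to y^i,\qquad i=1,\dots,N,
\]
where $(y^1,\dots,y^N)$ is a minimizer of $F$ on $\Sigma_N$.
\end{Th}

\begin{Rmk}
Theorem I.4 of \cite{AAB} concerns exact minimizers, and assumes in addition that every minimizer of $I_{V_{TF}}(m^0)$ has a negative Lagrange multiplier. It asserts that either (i) the conclusion above holds, or (ii) $m^0=\ZT$, one rescaled center tends to $0$, and the others tend to a minimizer of a modified energy. Theorem \ref{ThLocation} implies that statement, since it shows that (i) always holds.
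\end{Rmk}

To locate the fragments one cuts them out of $u_n$, moves them, and compares energies. This plan is taken from \cite{AAB} and from the work of Alama, Bronsard, Choksi, and Topaloglu \cite{ABCT2} on liquid drops. The difficulty is that cutting must cost less than the interaction between the fragments. In \cite{AAB} this is ensured by exponential decay of $u_n$ and $\nabla u_n$, uniformly in $n$. That requires convergence of the multipliers, elliptic estimates, and a maximum principle. The result of \cite{DHL} eliminates case (ii), but this analysis is still needed for case (i).

We replace it with one inequality, Lemma \ref{LemCut}: cutting at scale $\rho$ raises the excess by at most $3\rho^{-2}$ times the mass in the tails. All three theorems follow from it. No result of \cite{AAB,ABCT2,DHL} is used in the proofs.

\section{Boundedness and truncation}

In this section $0\le V\le V_*$, and all constants are uniform in $V$. We begin with three elementary facts.

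First, Sobolev's inequality gives $\int V_*u^2\le\frac12\|\nabla u\|^2+C\|u\|^2$. Since $c_1|u|^{10/3}-c_2|u|^{8/3}\ge-Cu^2$, we get
\begin{equation}\label{coercive}
\E_V(u)\ge\tfrac12\|\nabla u\|^2-C\|u\|^2 .
\end{equation}

Second, placing compactly supported trial functions far apart gives the usual binding inequality $I_V(m+\eps)\le I_V(m)+I_0(\eps)$ for $m,\eps\ge0$; see Nam and Van Den Bosch \cite[Lemma 5]{NV}. By dilation we can choose $v$ with $\|v\|=1$ and $2b:=c_2\int|v|^{8/3}-\|\nabla v\|^2>0$. The function $\eps\,v(\eps^{1/3}\cdot)$ has mass $\eps$, and its energy $\E_0$ equals $-2b\eps^{5/3}+O(\eps^{7/3})$. Hence, for some $\eps_0>0$,
\begin{equation}\label{binding}
I_V(m+\eps)\le I_V(m)-b\eps^{5/3},\qquad m\ge0,\quad 0\le\eps\le\eps_0 .
\end{equation}
In particular $I_V$ decreases from $I_V(0)=0$. By \eqref{coercive}, sequences satisfying \eqref{almost} are therefore bounded in $H^1$.

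Third, $\E_V(\sqrt t\,w)$ is a linear combination of $t$, $t^{5/3}$, $t^{4/3}$, and $t^2$. The last three coefficients do not involve $V$, and they are controlled by $\|w\|_{H^1}$ through the Sobolev and Hardy inequalities. So, for $w$ in a bounded subset of $H^1$,
\begin{equation}\label{semi}
\frac{d^2}{dt^2}\E_V(\sqrt t\,w)\le C,\qquad t\ge\tfrac12 .
\end{equation}

Because $\frac53<2$, we can use \eqref{semi} to improve \eqref{binding} to a linear rate.

\begin{Lem}\label{LemSlope}
There is $\kappa>0$ such that $I_V(M-\delta)\ge I_V(M)+\kappa\delta$ for $0\le\delta\le M$.
\end{Lem}

\begin{proof}
Let $0<\eps\le\min\{\eps_0,M/2\}$ and $0\le\delta\le\eps$. Take any $w$ with $\|w\|^2=M-\delta$ and $\E_V(w)\le1$, and set
\[
h(s):=\E_V\bigg(\sqrt{\frac{M-s}{M-\delta}}\;w\bigg),\qquad 0\le s\le\eps .
\]
By \eqref{coercive} and \eqref{semi}, the function $h(s)+\Lambda s(\eps-s)$ is concave for some $\Lambda>0$ independent of $\eps$, $\delta$, and $w$. At the endpoints, $h(0)\ge I_V(M)$ and, by \eqref{binding}, $h(\eps)\ge I_V(M-\eps)\ge I_V(M)+b\eps^{5/3}$. Therefore
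\[
\E_V(w)=h(\delta)\ge I_V(M)+(b\eps^{2/3}-\Lambda\eps)\,\delta .
\]
Fix $\eps$ so small that $\kappa':=b\eps^{2/3}-\Lambda\eps>0$. Taking the infimum over $w$ proves the claim for $\delta\le\eps$, with constant $\kappa'$. Since $I_V$ is decreasing, it holds for all $\delta\le M$ with $\kappa=\kappa'\eps/M$.
\end{proof}

\begin{Rmk}
The Lagrange multiplier $\mu$ of a minimizer $u$ of $I_V(M)$ satisfies $\mu M=\frac{d}{dt}\E_V(\sqrt t\,u)|_{t=1}$. The lemma gives $\E_V(\sqrt t\,u)\ge\E_V(u)+\kappa M(1-t)$ for $0\le t\le1$, so $\mu\le-\kappa<0$. This answers a question in \cite{AAB}, which was settled for molecules near the sharp-interface limit in \cite[Corollary 7.2]{DHL}. A related use of the binding inequality to bound a multiplier, in a concave problem, appears in Gontier, Lewin, and Nazar \cite{GLN}.
\end{Rmk}

We turn to truncation. Given $\rho>0$ and a finite set $X\subset\RRR$ containing $0$, define
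\[
\sigma:=\operatorname{dist}(\cdot,X),\qquad \Omega:=\{\sigma>\rho\},\qquad
\phi:=\frac\pi2\min\Big\{\Big(\frac\sigma\rho-1\Big)_+,1\Big\},\qquad \chi:=\cos\phi .
\]
Thus $\chi=1$ outside $\Omega$, and $\chi=0$ where $\sigma\ge2\rho$. Let $Q$ range over the cubes $k+[0,1]^3$, $k\in\mathbb Z^3$. We use the IMS localization formula, as in \cite[Lemma 6]{NV}, and the cube-by-cube Sobolev estimate behind Lions' vanishing lemma \cite{LionsCC}. The point is that Lemma \ref{LemSlope} absorbs the errors coming from the attractive terms.

\begin{Lem}\label{LemCut}
There are $\theta>0$ and $\rho_0\ge1$ with the following property. If $\rho\ge\rho_0$, $u\in H^1(\RRR)$, $\|u\|^2=M$, and $\int_{Q\cap\Omega}u^2\le\theta$ for every $Q$, then
\[
e_V(\chi u)+\frac\kappa2\big(M-\|\chi u\|^2\big)\le e_V(u)+\frac3{\rho^2}\int_\Omega u^2 .
\]
\end{Lem}

\begin{proof}
Put $v=u\sin\phi$, which vanishes outside $\Omega$, and $\delta=\|v\|^2=M-\|\chi u\|^2$. Almost everywhere,
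\[
|\nabla(\chi u)|^2+|\nabla v|^2=|\nabla u|^2+|\nabla\phi|^2u^2,\qquad
|\nabla\phi|^2\le3\rho^{-2}\mathbf 1_\Omega,
\]
and $1-\chi^{8/3}\le1-\chi^4\le2\sin^2\phi$. Replacing $u$ by $\chi u$ does not increase the $c_1$ term or the Coulomb term. Hence
\[
\E_V(u)-\E_V(\chi u)\ge\|\nabla v\|^2-\int_\Omega\big(V+2c_2|u|^{2/3}\big)v^2-\frac3{\rho^2}\int_\Omega u^2 .
\]
Choose $\rho_0$ so that $V_*\le\kappa/4$ for $|x|>\rho_0$. Since $0\in X$, this gives $\int Vv^2\le\kappa\delta/4$. By the H\"older and Sobolev inequalities on each cube,
\[
2c_2\int_\Omega|u|^{2/3}v^2\le2c_2\sum_Q\theta^{1/3}\|v\|_{L^3(Q)}^2
\le C\theta^{1/3}\big(\|\nabla v\|^2+\delta\big).
\]
Choose $\theta$ so that $C\theta^{1/3}\le\min\{1,\kappa/4\}$. Then
\[
\E_V(u)-\E_V(\chi u)\ge-\frac\kappa2\delta-\frac3{\rho^2}\int_\Omega u^2 .
\]
Adding the inequality $I_V(M-\delta)-I_V(M)\ge\kappa\delta$ completes the proof.
\end{proof}

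Now assume \eqref{almost} and \eqref{split} with $N\ge1$. Take $X=\{x_n^0,\dots,x_n^N\}$ and
\[
\rho_0\le\rho<\tfrac14R_n,\qquad R_n:=\min_{0\le i<j\le N}|x_n^i-x_n^j| .
\]
Writing $\chi_\rho$ for the cutoff associated with the set $\{0\}$, we have
\[
\chi u_n=\sum_{i=0}^NG_n^i(\cdot-x_n^i),\qquad G_n^i:=\chi_\rho\,u_n(\cdot+x_n^i).
\]
The pieces $G_n^i$ are supported in $\{|x|\le2\rho\}$ and are bounded in $H^1$, uniformly in $n$ and $\rho$. Let
\[
\tau(\rho):=\Big(\sum_{i=0}^N\|u^i\|_{L^2(|x|>\rho)}\Big)^2,
\]
so that $\tau(\rho)\to0$ as $\rho\to\infty$. By \eqref{split} and the triangle inequality, $\|G_n^i-\chi_\rho u^i\|=o(1)$ and $\int_\Omega u_n^2\le\tau(\rho)+o(1)$ as $n\to\infty$, uniformly in $\rho<R_n/4$. Thus Lemma \ref{LemCut} applies once $\rho$ and $n$ are large, and with the same uniformity
\begin{equation}\label{pieces}
m_n^i:=\|G_n^i\|^2=\|\chi_\rho u^i\|^2+o(1),\qquad
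e_{V_n}(\chi u_n)\le e_{V_n}(u_n)+\frac{3\tau(\rho)+o(1)}{\rho^2}.
\end{equation}

Our competitors will be assembled from these pieces. If $g^0,\dots,g^N$ are supported in $\{|x|\le2\rho\}$ and the points $q^0=0,q^1,\dots,q^N$ are more than $4\rho$ apart, then
\begin{multline}\label{expand}
\E_V\Big(\sum_{i=0}^Ng^i(\cdot-q^i)\Big)=\E_V(g^0)+\sum_{i=1}^N\E_0(g^i)\\
+\sum_{0\le i<j\le N}\iint\frac{g^i(x)^2g^j(y)^2}{|q^i-q^j+x-y|}\,dx\,dy-\sum_{i=1}^N\int V(q^i+x)\,g^i(x)^2\,dx .
\end{multline}
We call the terms on the second line the \emph{interactions}.

\section{Proof of Theorem \ref{ThCharge}}

Suppose the molecule is not negatively charged. We transfer a fraction $t$ of its mass to a fragment, at a cost of order $t^2$. We then bring that fragment to a distance of order $\rho$, gaining at least a multiple of $t/\rho$. Binding by charge transfer and averaging with Newton's theorem are classical devices in Thomas-Fermi type theories; compare Benguria, Brezis, and Lieb \cite{BBL} and Catto and Lions \cite{CL}.

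\begin{proof}[Proof of Theorem \ref{ThCharge}]
Assume $m^0\le\ZT$. Fix $\rho\ge\max_k|r_k|$ so large that \eqref{pieces} holds and $m_n^1\ge m^1/2$ for all large $n$. Below, $o(1)$ refers to $n\to\infty$ with $\rho$ and $t$ fixed. For $|t|\le m^1/(4M)$ set
\[
g^0=\sqrt{1-t}\;G_n^0,\qquad g^1=\sqrt{1+t\,m_n^0/m_n^1}\;G_n^1,\qquad g^i=G_n^i\quad(i\ge2).
\]
Both radicands are at least $\frac12$, and the total mass is $\|\chi u_n\|^2$ for every $t$. Define
\[
f_n(t):=\E_{V_n}(g^0)+\sum_{i=1}^N\E_0(g^i)-I_{V_n}\big(\|\chi u_n\|^2\big).
\]
By \eqref{semi}, $f_n(t)+f_n(-t)\le2f_n(0)+Ct^2$, with $C$ independent of $n$ and $\rho$.

First take $q^i=x_n^i$ in \eqref{expand}. The interactions tend to zero, because the centers separate and $V_*$ vanishes at infinity. So $f_n(t)$ is, up to $o(1)$, the excess of the assembled function. It follows that $f_n(-t)\ge-o(1)$ and, by \eqref{pieces}, that $f_n(0)\le3\tau(\rho)/\rho^2+o(1)$. Hence
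\begin{equation}\label{cost}
f_n(t)\le Ct^2+\frac{6\tau(\rho)}{\rho^2}+o(1).
\end{equation}

Next move $q^1$ to a point $z$ with $|z|=5\rho$, leaving the other centers in place. The interactions involving an index $i\ge2$ are still $o(1)$, uniformly in $z$. By Newton's theorem, the mean of $|z-p|^{-1}$ over the sphere $|z|=5\rho$ equals $1/(5\rho)$ whenever $|p|\le4\rho$. We average \eqref{expand} over $z$. Since $V_n\ge V_{TF}$ and the excess is nonnegative,
\begin{equation}\label{gain}
0\le f_n(t)+\frac{\big(\|g^0\|^2-\ZT\big)\|g^1\|^2}{5\rho}+o(1).
\end{equation}
For $t>0$ we have $\|g^1\|^2\ge m^1/2$, and \eqref{pieces} gives
\[
\|g^0\|^2-\ZT\le(1-t)m^0-\ZT+o(1)\le-t\ZT+o(1).
\]
Combining \eqref{cost} with \eqref{gain} and letting $n\to\infty$, we find
\[
\frac{\ZT m^1t}{10\rho}\le Ct^2+\frac{6\tau(\rho)}{\rho^2}.
\]
Put $t=s/\rho$ with $s>0$ fixed, multiply by $\rho^2$, and let $\rho\to\infty$. The result is $\ZT m^1s\le10Cs^2$, which is false for small $s$.
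\end{proof}

\section{Proof of Theorem \ref{ThLocation}}

Assume the hypotheses of Theorem \ref{ThLocation}, and set
\[
L_n:=Z_n^{-\frac1{1-\nu}},\qquad \xi_n:=L_n^{-1}(x_n^1,\dots,x_n^N),\qquad \ell_n:=\min\{R_n,L_n\}\to\infty .
\]
A single comparison determines both the scale of the centers and their limit.

\begin{Lem}\label{LemCompare}
For each fixed $a\in\Sigma_N$, we have $F(\xi_n)\le F(a)+o(L_n/\ell_n)$.
\end{Lem}

\begin{proof}
Truncate at $\rho=\sqrt{\ell_n}$, which is less than $R_n/4$ for large $n$. Since $e_{V_n}(u_n)=o(1/L_n)$, \eqref{pieces} gives
\[
m_n^i\to m^i,\qquad e_{V_n}(\chi u_n)=o(1/\ell_n).
\]
Apply \eqref{expand} with $g^i=G_n^i$, and with $q=(q^1,\dots,q^N)$ equal to either $L_n\xi_n$ or $L_na$. In both cases the points $0,q^1,\dots,q^N$ are at least $c\ell_n$ apart, where $c=c(a)>0$, while $\rho=o(\ell_n)$. So, uniformly for $|x|,|y|\le2\rho$,
\[
\frac1{|q^i-q^j+x-y|}=\frac{1+o(1)}{|q^i-q^j|},\qquad
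V_n(q^i+x)=(1+o(1))\Big(\frac{\ZT}{|q^i|}+\frac{Z_n}{|q^i|^\nu}\Big)
\]
for $i\neq j$ and for $i\ge1$, respectively. These quantities are $O(1/\ell_n)$, because $Z_n=L_n^{\nu-1}\le\ell_n^{\nu-1}$. The interactions therefore add up to
\[
L_n^{-1}F(q/L_n)+o(1/\ell_n).
\]
The mass and the remaining terms of \eqref{expand} are the same for both choices of $q$. The first choice produces $\chi u_n$, whose energy is within $o(1/\ell_n)$ of the infimum at that mass. Hence $L_n^{-1}F(\xi_n)\le L_n^{-1}F(a)+o(1/\ell_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThLocation}]
Theorem \ref{ThCharge} gives $m^0>\ZT$, so every Coulomb term in $F$ has a positive coefficient. Let $\gamma>0$ be the smallest of these coefficients.

\emph{The points do not collide.} The smallest distance among $0,\xi_n^1,\dots,\xi_n^N$ is $d_n:=R_n/L_n$. Thus $F(\xi_n)\ge\gamma/d_n-M/d_n^\nu$. Suppose $d_n\to0$ along a subsequence. Then $L_n/\ell_n=1/d_n$ eventually, and Lemma \ref{LemCompare}, for any fixed $a$, yields
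\[
\gamma\le Md_n^{1-\nu}+d_nF(a)+o(1)\to0,
\]
which is impossible. So $\liminf d_n>0$. Then $L_n/\ell_n$ is bounded, and Lemma \ref{LemCompare} becomes
\begin{equation}\label{minseq}
\limsup_{n\to\infty}F(\xi_n)\le F(a)\qquad\text{for every }a\in\Sigma_N .
\end{equation}

\emph{The points do not escape.} Here we follow the argument of \cite[Proposition 8]{ABCT2}. Along a subsequence, there is a set $S\subset\{1,\dots,N\}$ such that $\xi_n^i\to y^i$ for $i\in S$ and $|\xi_n^i|\to\infty$ for $i\notin S$. The $y^i$ are distinct and nonzero. Let $F_S$ be the sum of the terms of $F$ that involve only points with indices in $S$, evaluated at these limits. All other terms of $F(\xi_n)$ are positive or tend to zero, so $\liminf F(\xi_n)\ge F_S$.

Suppose $S\ne\{1,\dots,N\}$. Take $a^i=y^i$ for $i\in S$ and $a^i=T\omega^i$ for $i\notin S$, where the $\omega^i$ are distinct unit vectors. Since $\nu<1$, for large $T$ we have $a\in\Sigma_N$ and
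\[
F(a)=F_S-T^{-\nu}\sum_{i\notin S}m^i+O(T^{-1})<F_S .
\]
This contradicts \eqref{minseq}. Hence $\xi_n\to y\in\Sigma_N$, and $y$ minimizes $F$ by \eqref{minseq}.
\end{proof}

\appendix
\section{Appendix: Proof of the Concentration Theorem}

\begin{proof}[Proof of Theorem \ref{ThSplit}]
With $\theta$ as in Lemma \ref{LemCut}, call a cube $Q$ \emph{heavy} if $\int_Qu_n^2>\theta$. There are at most $M/\theta$ heavy cubes. List the origin and their centers. Along a subsequence, the list has constant length, and the distance between any two entries either stays bounded or tends to infinity. Keep one entry from each class of entries at bounded distance, choosing the origin in its class. This gives points $x_n^0=0,x_n^1,\dots,x_n^N$ whose mutual distances diverge.

The sequence $u_n$ is bounded in $H^1$. By Rellich's theorem, along a further subsequence, $u_n(\cdot+x_n^i)\to u^i\in H^1(\RRR)$ in $L^2_{\rm loc}$. For $i\ge1$ the point $x_n^i$ is the center of a heavy cube, so $m^i\ge\theta$.

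Take $X=\{x_n^0,\dots,x_n^N\}$ and a fixed large $\rho$. Then $\Omega$ meets no heavy cube, and Lemma \ref{LemCut} gives
\[
\int_{\{\sigma>2\rho\}}u_n^2\le M-\|\chi u_n\|^2\le\frac{6M}{\kappa\rho^2}+o(1).
\]
On $\{\sigma\le2\rho\}$, the $L^2$ norm of $u_n-\sum_iu^i(\cdot-x_n^i)$ tends to zero, by local convergence and the separation of the centers. Therefore
\[
\limsup_{n\to\infty}\Big\|u_n-\sum_{i=0}^Nu^i(\cdot-x_n^i)\Big\|
\le\frac{\sqrt{6M/\kappa}}{\rho}+\sum_{i=0}^N\|u^i\|_{L^2(|x|>2\rho)} .
\]
Letting $\rho\to\infty$ proves \eqref{split}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAB} L. Aguirre Salazar, S. Alama, and L. Bronsard, \emph{Mass splitting in the Thomas-Fermi-Dirac-von Weizs\"acker model with background potential}, J. Math. Phys. \textbf{61} (2020); arXiv:1910.02104.

\bibitem{ABCT1} S. Alama, L. Bronsard, R. Choksi, and I. Topaloglu, \emph{Ground-states for the liquid drop and TFDW models with long-range attraction}, J. Math. Phys. \textbf{58} (2017); arXiv:1707.06674.

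\bibitem{ABCT2} S. Alama, L. Bronsard, R. Choksi, and I. Topaloglu, \emph{Droplet breakup in the liquid drop model with background potential}, Commun. Contemp. Math. \textbf{21} (2019); arXiv:1708.04292.

\bibitem{BBL} R. Benguria, H. Brezis, and E. H. Lieb, \emph{The Thomas-Fermi-von Weizs\"acker theory of atoms and molecules}, Commun. Math. Phys. \textbf{79} (1981), 167--180.

\bibitem{CL} I. Catto and P.-L. Lions, \emph{Binding of atoms and stability of molecules in Hartree and Thomas-Fermi type theories}, Parts 1--4, Comm. Partial Differential Equations \textbf{17} (1992) and \textbf{18} (1993).

\bibitem{DHL} K. Deng, M. Hu, and S. Luo, \emph{On minimizers of Gamow's liquid drop model under external fields}, arXiv:2612.39197 (2026).

\bibitem{FNV} R. L. Frank, P. T. Nam, and H. Van Den Bosch, \emph{The ionization conjecture in Thomas-Fermi-Dirac-von Weizs\"acker theory}, Comm. Pure Appl. Math. \textbf{71} (2018), 577--614.

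\bibitem{GLN} D. Gontier, M. Lewin, and F. Q. Nazar, \emph{The nonlinear Schr\"odinger equation for orthonormal functions: existence of ground states}, Arch. Ration. Mech. Anal. \textbf{240} (2021), 1203--1254.

\bibitem{LeBris} C. Le Bris, \emph{Some results on the Thomas-Fermi-Dirac-von Weizs\"acker model}, Differential Integral Equations \textbf{6} (1993), 337--353.

\bibitem{LionsCC} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 223--283.

\bibitem{Lions} P.-L. Lions, \emph{Solutions of Hartree-Fock equations for Coulomb systems}, Commun. Math. Phys. \textbf{109} (1987), 33--97.

\bibitem{NV} P. T. Nam and H. Van Den Bosch, \emph{Nonexistence in Thomas-Fermi-Dirac-von Weizs\"acker theory with small nuclear charges}, Math. Phys. Anal. Geom. \textbf{20} (2017), article 6; arXiv:1603.07368.

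\end{thebibliography}

\end{document}
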